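\documentclass[11pt,leqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[A level set proof of rectifiability for Burgers equation]{A level set proof of the rectifiability of the entropy defect measure for Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

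\begin{document}

\begin{abstract}
Marconi proved that, for a bounded weak solution of the Burgers equation with finite entropy production, countably many Lipschitz curves carry all the entropy production. We give a short and self-contained proof that uses no Lagrangian representation. The production of a Kruzhkov entropy counts the turning points of the level curves of a potential, and these points lie on Lipschitz graphs because the level curves are ordered.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns bounded weak solutions of the Burgers equation
\begin{equation}\label{E_Burgers}
u_t+\left(\frac{u^2}{2}\right)_x=0\qquad\text{in } Q:=(0,T)\times\R .
\end{equation}
A convex entropy $\eta:\R\to\R$ has a flux $q$, given by $q'(v)=v\eta'(v)$, and an entropy production
\[
\mu_\eta:=\partial_t\eta(u)+\partial_xq(u)\in\mathscr D'(Q).
\]
The inequalities $\mu_\eta\le0$ select one solution for each bounded initial datum \cite{Kru}. That solution is locally $\BV$ for positive times \cite{Ole}, so the chain rule places every $\mu_\eta$ on the shock curves. Here no sign is imposed. We write $\M$ for the space of finite signed Radon measures.

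\begin{definition}\label{D_fep}
A weak solution $u\in L^\infty(Q)$ of \eqref{E_Burgers} has \emph{finite entropy production} if $\mu_\eta\in\M(Q)$ for every convex entropy $\eta$.
\end{definition}

In \cite{M_Burgers} one also asks that $u\in C^0([0,T];L^1(\R))$, and the measures are defined on the closed strip. We do not need this continuity. When it holds, no entropy is produced on the lines $t=0$ and $t=T$, so nothing is lost by working in $Q$.

These solutions appear in large deviation principles for conservation laws \cite{BBMN,Mariani}. They are also a model for the limit states of the Aviles--Giga energy; see \cite{LO} for both connections. Their entropy productions are described by the kinetic measure \cite{LPT,DOW_structure}, which is the unique $\mu\in\M(Q\times\R)$ such that
\begin{equation}\label{E_kinetic}
\langle\mu_\eta,\phi\rangle=\int_{Q\times\R}\eta''(v)\phi(t,x)\,d\mu\qquad\text{for all }\eta\in C^2(\R),\ \phi\in C^1_c(Q).
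\end{equation}
Its existence is reproved in Lemma \ref{L_Kruzhkov}. With $p_{t,x}$ the projection onto $Q$, we set
\[
\nu:=(p_{t,x})_\sharp|\mu| .
\]

Solutions with finite entropy production need not be locally $\BV$. Still, the set $J$ where $\nu$ has positive upper $\H^1$-density is rectifiable, and $u$ has strong traces on it \cite{Lec,DOW_structure}. These results do not say whether $\nu$ has mass outside $J$. For entropy solutions of general scalar laws in one space dimension, concentration was obtained in \cite{DR,BM}. For the class of Definition \ref{D_fep} it is the following theorem of Marconi \cite{M_Burgers}, which we prove again.

\begin{theorem}\label{T_main}
If $u$ is a bounded weak solution of \eqref{E_Burgers} with finite entropy production, then there are Lipschitz functions $\gamma_i:[0,T]\to\R$, $i\in\N$, such that $\nu$ and all the measures $\mu_\eta$ are concentrated on
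\[
J':=\bigcup_{i\in\N}\{(t,\gamma_i(t)):t\in[0,T]\}.
\]
\end{theorem}

The original proof starts from the existence theorem of \cite{M_structure}, which represents the hypograph and the epigraph of $u$ by two measures on a space of kinetic characteristics. It then proves a non-crossing property between the two families of curves and couples them through $\mu$. The method was carried over to a micromagnetics model in \cite{M_micro}. Ancona, Marconi and Talamini \cite{AMT} extended it to non-degenerate fluxes and to source terms, deriving the representation from Smirnov's decomposition of normal currents.

Our tool is the potential $h$, defined by $h_x=u$ and $h_t=-u^2/2$. Since $h$ decreases in time, almost every level set $\{h=\lambda\}$ is a graph $t=\tau_\lambda(x)$. The proof has three steps.
\begin{enumerate}
\item In the variables $(\lambda,x)$, the equation becomes $\partial_x\tau=2/u$ and the production of the entropy $|u|$ becomes $\partial_x\sgn u$. So almost every level curve is a zigzag with slopes bounded away from zero, and this entropy production counts its turning points.
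\item The level curves are ordered. This puts the turning points on countably many Lipschitz graphs.
\item Galilean invariance gives the same result for each entropy $|u-v|$, and the graphs found for rational $v$ work for every $v$.
\end{enumerate}
Beyond basic measure theory we use only the one-dimensional slicing of $\BV$ functions and the closed graph theorem. Neither the structure theorem for $J$ nor any trace of $u$ is needed.

Several ingredients have precedents. The potential is central in \cite{Pan,DOW_minimal,LO}, and using a stream function as a coordinate is the classical von Mises transformation. The closest work to step (1) is that of Bianchini and Gusev \cite{BG}. Building on \cite{ABC1,ABC2}, they disintegrate planar equations $\dv(w\nabla^\perp H)=\text{measure}$ along the level sets of a Lipschitz function $H$. Our Proposition \ref{P_count} is an explicit instance of that principle, with $w=\sgn u$; the monotonicity of $h$ lets us prove it without their structure theory. Talamini \cite{Tal} uses level sets of Lipschitz Hamiltonians to construct characteristics for isentropic solutions of $2\times2$ systems. Finally, the two branches that meet at a turning point play the role of the two characteristics coupled in \cite{M_Burgers}, where an ordering of curves is also the source of rectifiability.

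The count in step (1) has a sign, and this gives a direct proof of the second theorem of \cite{M_Burgers}.

\begin{theorem}\label{T_one}
Under the assumptions of Theorem \ref{T_main}, $|(p_{t,x})_\sharp\mu|=\nu$. In particular, if $\mu_{\bar\eta}\le0$ for $\bar\eta(u)=u^2/2$, then $\mu\le0$ and $u$ is an entropy solution.
\end{theorem}

The last assertion is known without assuming finite entropy production \cite{Pan,DOW_minimal}. We treat only the Burgers flux, and do not recover the extensions in \cite{AMT}.

\section{Level sets of the potential}\label{S_level}
In this section $u$ is any bounded weak solution of \eqref{E_Burgers}. We fix $M>0$ and a Borel representative with $|u|<M$ everywhere. Since $(u,u^2/2)$ is bounded and divergence free, there is a Lipschitz function $h:[0,T]\times\R\to\R$ with
\[
h_x=u,\qquad h_t=-\frac{u^2}{2}\qquad\text{a.e. in }Q .
\]
For every $x$ the function $h(\cdot,x)$ is nonincreasing. On the open set
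\[
\Omega:=\{(\lambda,x):h(T,x)<\lambda<h(0,x)\}
\]
we define
\[
\tau(\lambda,x):=\min\{t:h(t,x)=\lambda\},\qquad U(\lambda,x):=u(\tau(\lambda,x),x),\qquad\sigma:=\sgn U .
\]
The function $\tau$ is lower semicontinuous and nonincreasing in $\lambda$. In particular all three functions are Borel. A subscript $\lambda$ denotes a section: $\Omega_\lambda=\{x:(\lambda,x)\in\Omega\}$, $\tau_\lambda=\tau(\lambda,\cdot)$, and so on. We also write $\Phi(t,x):=(h(t,x),x)$.

For a.e.\ $x$, the monotone Lipschitz function $h(\cdot,x)$ has derivative $-u^2/2$, and it takes all but countably many of its values only once. Substituting $\lambda=h(t,x)$ and integrating in $x$, we get
\begin{equation}\label{E_change}
\int_QF\,\frac{u^2}{2}\,dt\,dx=\int_\Omega F(\tau(\lambda,x),x)\,d\lambda\,dx
\end{equation}
for every Borel function $F$ such that $F\ge0$ or $Fu^2\in L^1(Q)$.

\begin{lemma}\label{L_graph}
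There is a $\sigma$-compact null set $N\subset\R$ such that, for $\lambda\notin N$, the function $\tau_\lambda$ is continuous on $\Omega_\lambda$ and
\begin{equation}\label{E_graph}
\{(t,x)\in Q:h(t,x)=\lambda\}=\{(\tau_\lambda(x),x):x\in\Omega_\lambda\}.
\end{equation}
\end{lemma}
\begin{proof}
Given rationals $0<t_1<t_2<T$, consider the closed set $E=\{x:h(t_1,x)=h(t_2,x)\}$. Integrating $h_t=-u^2/2$ shows that $u=0$ a.e.\ in $(t_1,t_2)\times E$. Hence there is $t\in(t_1,t_2)$ such that $h_x(t,\cdot)=0$ a.e.\ in $E$, and
\[
\L^1(h(t_1,E))=\L^1(h(t,E))\le\int_E|h_x(t,x)|\,dx=0 .
\]
Let $N$ be the union of the $\sigma$-compact sets $h(t_1,E)$ over all such pairs $t_1,t_2$. If $\lambda\notin N$, then for each $x$ the monotone function $h(\cdot,x)$ takes the value $\lambda$ at most once in $[0,T]$. This gives \eqref{E_graph}. The bounded function $\tau_\lambda$ is continuous because its graph is closed in $[0,T]\times\Omega_\lambda$.
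\end{proof}

For the rest of the section we assume that the production of the single entropy $|u|$ is a finite measure:
\begin{equation}\label{E_m}
m:=\partial_t|u|+\partial_x\left(\frac{u|u|}{2}\right)\in\M(Q).
\end{equation}

\begin{lemma}\label{L_equations}
We have $U\ne0$ a.e.\ in $\Omega$, $1/U\in L^1_\loc(\Omega)$, and
\begin{equation}\label{E_equations}
\partial_x\tau=\frac2U,\qquad\partial_x\sigma=\Phi_\sharp m\qquad\text{in }\mathscr D'(\Omega).
\end{equation}
Moreover $|m|(h^{-1}(N))=0$.
\end{lemma}
\begin{proof}
Set $X\varphi:=\varphi_t+\frac u2\varphi_x$, so that $Xh=0$ a.e. By mollification, \eqref{E_Burgers} and \eqref{E_m} give
\begin{equation}\label{E_weak}
\int_Qu\,X\varphi\,dt\,dx=0,\qquad\int_Q\varphi\,dm=-\int_Q|u|\,X\varphi\,dt\,dx
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $Q$.

Formula \eqref{E_change} with $F=\one_{\{u=0\}}$ shows that $U\ne0$ a.e. If $K\subset\Omega$ is compact, then $\Phi^{-1}(K)$ is a compact subset of $Q$, and \eqref{E_change} gives $\int_K2/|U|=\int_{\Phi^{-1}(K)}|u|<\infty$.

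Let $\psi\in C^1_c(\Omega)$. The function $\varphi=\psi\circ\Phi$ is Lipschitz with compact support in $Q$, and $X\varphi=\frac u2\,\psi_x\circ\Phi$ because $Xh=0$. We test the first identity in \eqref{E_weak} with $t\varphi$ and the second with $\varphi$, and then apply \eqref{E_change}:
\begin{align*}
0&=\int_Q\Big(u\,\psi\circ\Phi+t\,\frac{u^2}{2}\,\psi_x\circ\Phi\Big)\,dt\,dx=\int_\Omega\Big(\frac2U\,\psi+\tau\,\psi_x\Big)\,d\lambda\,dx,\\
\int_Q\psi\circ\Phi\,dm&=-\int_Q\sgn(u)\,\frac{u^2}{2}\,\psi_x\circ\Phi\,dt\,dx=-\int_\Omega\sigma\,\psi_x\,d\lambda\,dx .
\end{align*}
This proves \eqref{E_equations}.

Finally, for $g\in C^1_c(\R)$ and $\phi\in C^1_c(Q)$, the choice $\varphi=g(h)\phi$ in \eqref{E_weak} gives
\[
\int_Qg(h)\phi\,dm=-\int_Qg(h)|u|\,X\phi\,dt\,dx .
\]
Let $g$ converge pointwise and boundedly to $\one_K$, with $K\subset N$ compact. The right-hand side tends to zero, since $u=0$ a.e.\ in $h^{-1}(N)$ by \eqref{E_change} with $F=\one_N(h)$. As $\phi$ is arbitrary, $|m|(h^{-1}(K))=0$. The set $N$ is $\sigma$-compact, so the last claim follows.
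\end{proof}

\begin{definition}\label{D_peak}
Let $(t_0,x_0)\in Q$ and suppose that $\lambda:=h(t_0,x_0)\notin N$. We call $(t_0,x_0)$ a \emph{peak} if there is an open interval $I$, with $x_0\in I\subset\Omega_\lambda$, such that
\begin{equation}\label{E_peak}
\tau_\lambda(x)\le t_0-\frac2M|x-x_0|\qquad\text{for all }x\in I .
\end{equation}
We call it a \emph{valley} if instead $\tau_\lambda(x)\ge t_0+\frac2M|x-x_0|$ on such an interval. The sets of peaks and of valleys lying on $\{h=\lambda\}$ are denoted by $P^\lambda$ and $V^\lambda$.
\end{definition}

For example, the stationary shock $u=-\sgn x$ has $h=-|x|-t/2$ and $\tau_\lambda(x)=-2\lambda-2|x|$. Its peaks are the points of the shock line.

We recall the slicing theorem in the form we need (see \cite[Section 3.11]{AFP}, in particular Theorem 3.103). Let $f\in L^1_\loc(\Omega)$.
\begin{itemize}
\item If $\partial_xf\in\M(\Omega)$, then for a.e.\ $\lambda$ the distributional derivative $f_\lambda'$ belongs to $\M(\Omega_\lambda)$, and $\partial_xf(B)=\int f'_\lambda(B_\lambda)\,d\lambda$ for every Borel set $B\subset\Omega$.
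\item If $\partial_xf=g\in L^1_\loc(\Omega)$, then $f'_\lambda=g_\lambda$ in $\mathscr D'(\Omega_\lambda)$ for a.e.\ $\lambda$.
\end{itemize}

\begin{proposition}\label{P_count}
For a.e.\ $\lambda$ the sets $P^\lambda$ and $V^\lambda$ are finite, and for every Borel set $A\subset Q$
\begin{equation}\label{E_count}
m(A)=2\int_\R\Big(\#(A\cap V^\lambda)-\#(A\cap P^\lambda)\Big)\,d\lambda .
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas \ref{L_graph} and \ref{L_equations} and by slicing, the following holds for a.e.\ $\lambda\notin N$. The function $\tau_\lambda$ is locally absolutely continuous with $\tau_\lambda'=2/U_\lambda$, the function $\sigma_\lambda$ takes the values $\pm1$ a.e., and $\sigma'_\lambda$ is a finite measure. Hence $\sigma_\lambda$ agrees a.e.\ with a function that is locally constant apart from finitely many jumps of size $2$. Since $|U|<M$,
\[
\sigma_\lambda\,\tau_\lambda'=\frac{2}{|U_\lambda|}\ge\frac2M\qquad\text{a.e. in }\Omega_\lambda .
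\]
So a jump from $+1$ to $-1$ gives a peak, and a jump from $-1$ to $+1$ gives a valley. Near every other point $\tau_\lambda$ is strictly monotone. Therefore
\[
\sigma'_\lambda=2\sum_{(t,x)\in V^\lambda}\delta_x-2\sum_{(t,x)\in P^\lambda}\delta_x .
\]
Given $A$, consider the Borel set $B:=\{(\lambda,x)\in\Omega:\lambda\notin N,\ (\tau(\lambda,x),x)\in A\}$. By \eqref{E_graph} we have $\Phi^{-1}(B)=A\setminus h^{-1}(N)$. Lemma \ref{L_equations} then yields
\[
m(A)=m(\Phi^{-1}(B))=\partial_x\sigma(B)=\int_\R\sigma'_\lambda(B_\lambda)\,d\lambda,
\]
which is \eqref{E_count}.
\end{proof}

\begin{proposition}\label{P_Lipschitz}
All peaks and valleys lie on the graphs $x=\gamma(t)$ of countably many Lipschitz functions $\gamma:[0,T]\to\R$.
\end{proposition}
\begin{proof}
The interval $I$ in Definition \ref{D_peak} can be shrunk to have rational endpoints. So it is enough to consider the peaks, and separately the valleys, that share one interval $I$. Let $(t_1,x_1)$ and $(t_2,x_2)$ be two such peaks, with levels $\lambda_1\ge\lambda_2$. Then $\tau_{\lambda_1}\le\tau_{\lambda_2}$ on $I$, and \eqref{E_peak} for the second peak gives
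\[
t_1=\tau_{\lambda_1}(x_1)\le\tau_{\lambda_2}(x_1)\le t_2-\frac2M|x_1-x_2| .
\]
For two valleys we have in the same way
\[
t_2=\tau_{\lambda_2}(x_2)\ge\tau_{\lambda_1}(x_2)\ge t_1+\frac2M|x_1-x_2| .
\]
In both cases $|x_1-x_2|\le\frac M2|t_1-t_2|$. Each of the two sets is thus the graph of a Lipschitz function on a subset of $[0,T]$, and we extend this function to $[0,T]$.
\end{proof}

\section{Concentration of the entropy production}
We keep the bound $|u|<M$. For $v\in\R$, the Kruzhkov entropy $|u-v|$ has production
\[
m_v:=\dv_{t,x}b_v,\qquad\text{where}\qquad b_v:=|u-v|\Big(1,\frac{u+v}{2}\Big).
\]
Note that $m_v=0$ for $|v|\ge M$, and that $v\mapsto b_v$ is continuous from $\R$ to $L^\infty(Q;\R^2)$. We first treat one value of $v$.

\begin{theorem}\label{T_Kruzhkov}
Let $u$ be a bounded weak solution of \eqref{E_Burgers}, and let $v\in\R$ be such that $m_v\in\M(Q)$. Then $m_v$ is concentrated on a countable union $J_v$ of graphs of Lipschitz functions $\gamma:[0,T]\to\R$.
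\end{theorem}
\begin{proof}
If $v=0$, let $J_0$ be the union of the graphs in Proposition \ref{P_Lipschitz}. By \eqref{E_count}, $m_0$ vanishes on every Borel subset of $Q\setminus J_0$.

For general $v$, let $G_v(t,y):=(t,y+vt)$. The function $\tilde u:=u\circ G_v-v$ is a bounded weak solution of \eqref{E_Burgers}. Since $\frac{u+v}{2}=v+\frac{u-v}{2}$, the production $\tilde m$ of the entropy $|\tilde u|$ is a finite measure with $m_v=(G_v)_\sharp\tilde m$. We apply the first case to $\tilde u$ and observe that $G_v$ maps Lipschitz graphs to Lipschitz graphs.
\end{proof}

To pass to all entropies we need two standard facts, whose proofs we include. The first is a form of the kinetic formulation; compare \cite{DOW_structure}.

\begin{lemma}\label{L_Kruzhkov}
If $u$ has finite entropy production, then $\sup_v|m_v|(Q)<\infty$, and
\begin{equation}\label{E_superposition}
\mu_\eta=\frac12\int_{[-M,M]}m_v\,d\eta''(v)\quad\text{for every convex }\eta,\qquad\mu=\frac12\,m_v\otimes dv .
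\end{equation}
\end{lemma}
\begin{proof}
For $\rho\in\M([-M,M])$, the function $\eta_\rho(z):=\frac12\int|z-v|\,d\rho(v)$ is a difference of convex entropies. Its production $\frac12\int m_v\,d\rho(v)$ therefore belongs to $\M(Q)$. This defines a linear map $\M([-M,M])\to\M(Q)$ that is continuous into $\mathscr D'(Q)$, and hence bounded by the closed graph theorem. Taking $\rho=\delta_v$ gives the uniform bound.

On $[-M,M]$, a convex $\eta$ differs from $\eta_\rho$ by an affine function, where $\rho$ is the restriction of $\eta''$ to $[-M,M]$. Affine entropies have zero production, so the first formula follows. It shows that the finite measure $\frac12m_v\otimes dv$ satisfies \eqref{E_kinetic}.
\end{proof}

The second fact is the usual bound for bounded fields with measure divergence; see for instance \cite{CF}.

\begin{lemma}\label{L_curve}
Let $b\in L^\infty(Q;\R^2)$ with $\dv b\in\M(Q)$, and let $\Gamma\subset Q$ be the graph of an $L$-Lipschitz function $\gamma:(0,T)\to\R$. Then $|\dv b|(\Gamma)\le2(1+L)T\|b\|_{L^\infty}$.
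\end{lemma}
\begin{proof}
Let $\zeta_\delta(t,x):=(1-|x-\gamma(t)|/\delta)^+$. Then $\zeta_\delta\to\one_\Gamma$ pointwise as $\delta\to0$, $\int_Q\zeta_\delta=\delta T$, and $\int_Q|\nabla\zeta_\delta|\le2(1+L)T$. Testing with $\phi\zeta_\delta$, where $\phi\in C^1_c(Q)$ and $|\phi|\le1$, and letting $\delta\to0$, we get
\[
\Big|\int_\Gamma\phi\,d(\dv b)\Big|\le2(1+L)T\|b\|_{L^\infty}.
\]
It remains to take the supremum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}]
Let $J':=\bigcup_{v\in\Q}J_v$, with $J_v$ as in Theorem \ref{T_Kruzhkov}. Fix $w\in\R$, and let $\Gamma$ be the part in $Q$ of one of the graphs that form $J_w$. For rational $v$ we have $|m_v|(\Gamma\setminus J')=0$, so Lemma \ref{L_curve} gives
\[
|m_w|(\Gamma\setminus J')=|m_w-m_v|(\Gamma\setminus J')\le C_\Gamma\|b_w-b_v\|_{L^\infty}.
\]
Letting $v\to w$, we find $|m_w|(\Gamma\setminus J')=0$. Since $m_w$ is concentrated on countably many such graphs, it is concentrated on $J'$. This holds for every $w$. By \eqref{E_superposition}, each $\mu_\eta$ is concentrated on $J'$, and
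\[
\nu(Q\setminus J')\le\frac12\int_\R|m_w|(Q\setminus J')\,dw=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_one}]
Let $S$ be the set of points $(t,x)\in Q$ for which there are $w\in[-M,M]$ and $n\in\N$ such that
\[
h(t,y)-h(t,x)\le w(y-x)\qquad\text{whenever }|y-x|\le1/n .
\]
For fixed $n$ this condition defines a closed subset of $Q$, so $S$ is Borel.

Fix $v\in[-M,M]$. The solution $\tilde u=u\circ G_v-v$ has potential $\tilde h(t,y)=h(t,y+vt)-vy-v^2t/2$. By Definition \ref{D_peak}, \eqref{E_graph} and monotonicity in time, $\tilde h(t,\cdot)$ has a strict local maximum at a peak of $\tilde u$ and a strict local minimum at a valley. Hence $G_v$ maps peaks into $S$. It maps no valley to a point $(t,x)\in S$: otherwise
\[
v(y-x)<h(t,y)-h(t,x)\le w(y-x)
\]
for all $y\ne x$ close to $x$, which forces both $v<w$ and $v>w$. By \eqref{E_count}, $m_v\le0$ on $S$ and $m_v\ge0$ on $Q\setminus S$.

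The set $S$ does not depend on $v$. So \eqref{E_superposition} shows that $\mu\le0$ on $S\times\R$ and $\mu\ge0$ on its complement, that is,
\[
\mu_{\bar\eta}=(p_{t,x})_\sharp\mu=\nu\llcorner(Q\setminus S)-\nu\llcorner S .
\]
Thus $|(p_{t,x})_\sharp\mu|=\nu$. If $\mu_{\bar\eta}\le0$, then $\nu(Q\setminus S)=0$ and $\mu\le0$.
\end{proof}

\begin{remark}
One may prefer to consider only $C^2$ entropies and to assume that some $\mu\in\M(Q\times\R)$ satisfies \eqref{E_kinetic}. Both theorems remain true in that setting. Let $\rho$ be the projection of $|\mu|$ onto the $v$-axis. By \eqref{E_kinetic},
\[
\frac12\int g(v)\langle m_v,\phi\rangle\,dv=\int g(v)\phi(t,x)\,d\mu\qquad\text{for all }g\in C_c(\R),\ \phi\in C^1_c(Q).
\]
Since $v\mapsto\langle m_v,\phi\rangle$ is continuous, $|m_v|(Q)\le2\rho'(v)$ on the set $W$ of full measure where $\rho$ has a finite derivative. Hence $\mu=\frac12m_v\otimes dv$ again. The two proofs above then apply with $v,w\in W$ as Kruzhkov parameters, and with a countable dense subset of $W$ in place of $\Q$.
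\end{remark}

\end{document}
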